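\documentclass[aps,pra,onecolumn,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Optimal enhancement of the sound velocity of a Bose gas in a one-dimensional superlattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a one-dimensional superlattice, the sound velocity of a Bose-Einstein condensate can depend non-monotonically on the lattice strength. We determine within Gross-Pitaevskii theory how large it can become. Two harmonics suffice to raise it above the velocity $c_0$ of the uniform gas of the same mean density $n_0$, and general superlattices raise it by an arbitrarily large factor. We prove that the supremum over all periodic potentials of depth at most $W$ is $[A+o(1)]\,c_0\,(W/gn_0)^{1/6}$ as $W/gn_0\to\infty$, with an explicit constant $A\approx0.351$, and we construct potentials that attain this law. Two further bounds hold at every depth and interaction strength. Sound can be faster than $c_0$ only if the potential exceeds the chemical potential somewhere, and the enhancement is limited by a closed-form function of the peak density. Both bounds are sharp.
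\end{abstract}

\maketitle

\section{Introduction}

A periodic potential acts on the sound velocity $c_s=(\kappa m^*)^{-1/2}$ of a Bose-Einstein condensate (BEC) in two opposite ways \cite{Kramer,Taylor}. It lowers the compressibility $\kappa$, which speeds sound up, and it raises the effective mass $m^*$, which slows sound down. The natural reference is the velocity $c_0=\sqrt{gn_0/m}$ of the uniform gas with the same mean density $n_0$ and coupling $g$.

The outcome of this competition has been linked to the dimension of the lattice. In two and three dimensions $c_s$ can exceed $c_0$ \cite{Boers,Liang}, by about $30\%$ for the cubic lattice of Ref.~\cite{Boers}. In one dimension (1D), a decrease was found for sinusoidal lattices \cite{Kramer,Taylor,Liang}, for an array of square wells \cite{Xue}, and for weak disorder at second order \cite{Gaul}. More recent work has related $m^*$ to Leggett's formula for the superfluid fraction \cite{Leggett,Chauveau,Tao,Perez}. The measurements of Ref.~\cite{Chauveau} again show slower sound along a 1D lattice.

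The closest earlier result is due to Chen, Chen, Li, Zhang and Liang \cite{Chen}. Using perturbative, tight-binding and numerical calculations for a superlattice with two harmonics, they found that $c_s$ can rise and then fall as the secondary lattice is turned up. They reported a gain of about $10\%$ over the velocity in the primary lattice alone. This raises two questions, for which we know of no answer in the literature. When is sound in a 1D superlattice faster than in the uniform gas, and how fast can it be?

In this paper we treat arbitrary periodic potentials $V$ and obtain the following results.

(i) The largest velocity available at depth $V_{\max}-V_{\min}\le W$ is
\begin{equation}
S=[A+o(1)]\;c_0\left(\frac{W}{gn_0}\right)^{1/6},\qquad \frac{W}{gn_0}\to\infty ,
\label{main}
\end{equation}
with the constant $A\approx0.351$ given exactly in Eq.~(\ref{A}). The enhancement in 1D is therefore unbounded.

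(ii) If $V$ nowhere exceeds the chemical potential $\mu$, then $c_s\le c_0$. This criterion is sharp. It implies that no lattice with $W\le gn_0$ accelerates sound, whereas a two-harmonic lattice can do so for $W\ge7.2\,gn_0$.

(iii) If the peak density is $bn_0$, then $c_s/c_0\le\sqrt b\,(\sqrt{b^2-b+1}-b+1)$. This is the best possible bound for every $b$.

Section~\ref{sec:model} defines the model. Section~\ref{sec:sound} expresses $c_s$ through the density profile and derives the results, going from weak to deep superlattices. Section~\ref{sec:end} discusses experiments and open questions. An inequality for density peaks is proved in the Appendix.

\section{A quasi-1D BEC in a general superlattice}
\label{sec:model}

\subsection{Effective model}

As in Ref.~\cite{Chen}, the gas is uniform along $y$ and $z$ and is subject to a potential $V(x)$. We allow any bounded measurable $V$ with any period $L$, and $\av{\cdot}$ denotes the average over a period. We set $\hbar=m=1$, measure the density in units of $n_0$, and write $c=gn_0>0$, so that $c_0=\sqrt c$. The ground state obeys the Gross-Pitaevskii equation (GPE)
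\begin{equation}
-\tfrac12\psi''+V\psi+c\psi^3=\mu\psi,\qquad n=\psi^2,\qquad \av n=1 .
\label{gpe}
\end{equation}
The energy per particle,
\begin{equation}
e=\Big\langle \frac{n'^2}{8n}+Vn+\frac c2n^2\Big\rangle ,
\label{energy}
\end{equation}
is strictly convex in $n$. The ground state is therefore the unique positive periodic solution of Eq.~(\ref{gpe}). Conversely, any normalized positive periodic $\psi$ with bounded second derivative is the ground state of
\begin{equation}
V=\mu+\frac{\psi''}{2\psi}-cn .
\label{inverse}
\end{equation}
We will use this familiar inverse construction (compare Ref.~\cite{Bronski}) to design potentials. Multiplying Eq.~(\ref{gpe}) by $\psi$ and averaging gives
\begin{equation}
\mu\ge V_{\min}+c\av{n^2}\ge V_{\min}+c .
\label{mu}
\end{equation}

Let $S(W,c)$ be the supremum of $c_s$ over all such potentials with $V_{\max}-V_{\min}\le W$. Stretching $x$ by a factor $\ell$ divides $V$, $c$ and $c_s^2$ by $\ell^2$. Hence $S/c_0$ depends only on
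\begin{equation}
w=W/c .
\end{equation}

\subsection{Scope of the mean-field description}

All results below are statements about the GPE at zero temperature, and we make no further approximation. To apply them to a real gas, the quantum depletion must be small and the gas must be dilute at its density peaks. The GPE contains $g$ and $n_0$ only through their product. These requirements can therefore be addressed for a given $V$ and $c$ by raising $n_0$ and lowering $g$. We do not treat quantum corrections or the Mott regime.

\section{Sound velocity}
\label{sec:sound}

\subsection{Sound velocity from the density profile}

We take two facts from the literature. The slope of the lowest Bogoliubov branch is $c_s=(\kappa m^*)^{-1/2}$ with $\kappa^{-1}=n_0\,\partial\mu/\partial n_0=c\,\partial\mu/\partial c$ \cite{Kramer,Taylor}. For the GPE in a 1D potential, Leggett's bound \cite{Leggett} is an equality \cite{Chauveau}, so that $m^*=\av{1/n}$. Thus
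\begin{equation}
c_s^{-2}=m^*\kappa,\qquad m^*=\av{1/n}.
\label{cs}
\end{equation}

To find $\kappa$, raise $\mu$ by $d\mu$ at fixed potential and coupling, and write the change of the density as $nu\,d\mu$. Then $\kappa=\av{nu}$, and linearizing Eq.~(\ref{inverse}) gives
\begin{equation}
-\tfrac14(nu')'+cn^2u=n .
\label{u}
\end{equation}
The periodic solution $u$ is positive, since at a minimum with $u\le0$ we would have $(nu')'<0$. Define $h=cnu>0$ and $j=nu'/4$. Equation~(\ref{u}) becomes
\begin{equation}
j'=n(h-1),\qquad\text{and hence}\qquad \av{nh}=1 .
\label{j}
\end{equation}
Multiplying Eq.~(\ref{u}) by $u$ and averaging, we obtain
\begin{equation}
\kappa=\frac{\av{h^2}}{c}+4\Big\langle\frac{j^2}{n}\Big\rangle .
\label{kappa}
\end{equation}
Any other periodic pair $(h+\delta h,\,j+\delta j)$ that satisfies Eq.~(\ref{j}) makes the right side larger, because the cross term is $2\av{u\,\delta j'+u'\delta j}=0$. This is the usual Thomson-type dual principle for Eq.~(\ref{u}).

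The Cauchy-Schwarz inequality and $\av{nh}=1$ give $\av{h^2}\ge1/\av{n^2}$. In the other direction we use the trial pair $h=n/\av{n^2}$ and $j=j_0$, where $j_0$ is any primitive of $n^2/\av{n^2}-n$. Together these yield
\begin{equation}
\frac{m^*}{\av{n^2}}\;\le\;\frac{c_0^2}{c_s^2}\;\le\;\frac{m^*}{\av{n^2}}+4c\,m^*\Big\langle\frac{j_0^2}{n}\Big\rangle .
\label{sandwich}
\end{equation}
The left side is the known weak-coupling value \cite{Kramer,Taylor}. The function $j_0$ varies by at most $L$, so we may choose $|j_0|\le L/2$. The last term is then at most $cL^2m^{*2}$.

\subsection{Weak superlattice regime}
\label{sec:weak}

We begin with the superlattice of Ref.~\cite{Chen},
\begin{equation}
V=v_1\cos x+v_2\cos(2x+\phi).
\end{equation}
Put $n=1+\varepsilon$, $a_1=1+4c$ and $a_2=1+c$. The GPE reads
\begin{equation}
\big(c-\tfrac14\partial_x^2\big)\varepsilon=-V-\tfrac14\varepsilon\varepsilon''-\tfrac18\varepsilon'^2+\text{const}+O(\varepsilon^3).
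\end{equation}
The operator on the left is invertible on functions of zero mean for $c>-1/4$. By the implicit function theorem, $n$ and $\mu$ are analytic in $(v_1,v_2,c)$ for small $v_{1,2}$, including at $c=0$. The same is true of $c_s^2/c_0^2=(\partial\mu/\partial c)/m^*$. The first two orders are
\begin{align}
\varepsilon_1&=\alpha\cos x+\beta\cos(2x+\phi),\qquad \alpha=-\frac{4v_1}{a_1},\quad\beta=-\frac{v_2}{a_2},\\
\varepsilon_2&=\frac{3\alpha\beta}{2a_1}\cos(x+\phi)+\frac{3\alpha^2}{16a_2}\cos2x+\text{higher harmonics}.
\end{align}
Both $\av{\varepsilon_1^3}$ and $\av{\varepsilon_1\varepsilon_1'^2}$ equal $\frac34\alpha^2\beta\cos\phi$. With $P=v_1^2v_2\cos\phi$, the energy through third order is
\begin{equation}
e=\frac c2+\frac12\av{V\varepsilon_1}-\frac18\av{\varepsilon_1\varepsilon_1'^2}
=\frac c2-\frac{v_1^2}{a_1}-\frac{v_2^2}{4a_2}+\frac{3P}{2a_1^2a_2}.
\end{equation}
We now use $\kappa^{-1}=c\,\partial_c^2(ce)$ and $1/m^*=1-\av{\varepsilon_1^2}-2\av{\varepsilon_1\varepsilon_2}+\av{\varepsilon_1^3}$. To the same order,
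\begin{align}
\frac1{c\kappa}&=1+\frac{8v_1^2}{a_1^3}+\frac{v_2^2}{2a_2^3}-\frac{9(3-16c^2-16c^3)}{a_1^4a_2^3}\,P,\\
\frac1{m^*}&=1-\frac{8v_1^2}{a_1^2}-\frac{v_2^2}{2a_2^2}+\frac{15-24c-48c^2}{a_1^3a_2^2}\,P .
\end{align}
Their product is
\begin{equation}
\frac{c_s^2}{c_0^2}=1-\frac{32c\,v_1^2}{a_1^3}-\frac{c\,v_2^2}{2a_2^3}
-\frac{3(4-17c-12c^2+64c^3+64c^4)}{a_1^4a_2^3}\,P+O(v^4),
\label{third}
\end{equation}
with a remainder that is uniform for bounded $c\ge0$.

The quadratic terms of $\kappa$ and $m^*$ agree with Ref.~\cite{Chen}. The cubic terms differ: their numerators depend on $c$, and the one in $1/m^*$ has the opposite sign at $c=0$. The $v_2^2$ term of Eq.~(\ref{third}) also differs from the one given there, since it carries a factor $c$.

At weak interaction both quadratic losses are thus suppressed, while the cubic term is not. Take $\phi=\pi$ and $v_2=2v_1$, so that the depth is $W=81v_1/16$. Letting $c\to0$ at fixed $w$, we find
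\begin{equation}
\frac{c_s^2}{c_0^2}=1+v_1^2\,(24v_1-34c)+O(c^4).
\end{equation}
This exceeds one if $v_1>17c/12$. For the same $v_1$ and $v_2=0$, Eq.~(\ref{third}) gives $c_s<c_0$. The secondary lattice therefore carries the velocity from below the uniform value to above it. By scaling,
\begin{equation}
S(W,c)>c_0\qquad\text{whenever}\qquad w>\tfrac{459}{64}\approx7.17 .
\label{threshold}
\end{equation}

\subsection{Acceleration requires tunneling}

We next drop the assumption that $V$ is weak. Put $n=e^f$ and $j=nz$ in the exact solution of Eq.~(\ref{j}), so that $h=1+z'+f'z$. The GPE takes the form
\begin{equation}
4cn=f''+\tfrac12f'^2+4(\mu-V).
\end{equation}
Insert both expressions into $c\kappa=\av{h^2}+\av{4cn\,z^2}$. The terms $2\av{f'zz'}$ and $\av{f''z^2}$ cancel after an integration by parts, which leaves the identity
\begin{equation}
c\kappa=1+2\av{f'z}+\av{z'^2}+\tfrac32\av{f'^2z^2}+4\av{(\mu-V)z^2}.
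\label{identity}
\end{equation}

Suppose that $V\le\mu$ and that $V$ is not constant. Let $\Sigma^2=\av{f^2}-\av f^2>0$, and let $\rho=\av{f'z}=-\av{(f-\av f)z'}$. The two expressions for $\rho$ give $\av{f'^2z^2}\ge\rho^2$ and $\av{z'^2}\ge\rho^2/\Sigma^2$. Hence
\begin{equation}
c\kappa\ge1+2\rho+\Big(\frac32+\frac1{\Sigma^2}\Big)\rho^2\ge\frac{2+\Sigma^2}{2+3\Sigma^2}.
\end{equation}
Moreover, $m^*=\av{e^f}\av{e^{-f}}$ is the average of $\cosh[f(x)-f(x')]$ over $x$ and $x'$, so $m^*\ge1+\Sigma^2$. Multiplying the two bounds proves that
\begin{equation}
V_{\max}\le\mu\quad\Longrightarrow\quad \frac{c_0^2}{c_s^2}\ge1+\frac{\Sigma^4}{2+3\Sigma^2}>1 .
\label{tunnel}
\end{equation}
Sound can thus be accelerated only if the condensate passes through classically forbidden regions. By Eq.~(\ref{mu}), a depth $W\le c$ forces $V_{\max}\le\mu$. Therefore $S(W,c)=c_0$ for $w\le1$.

The criterion is sharp: it fails if $\mu$ is replaced by $\mu+\eta c$, for any $\eta>0$. To see this, take $L=1$ and start from the periodic function equal to $x^2-\frac1{12}$ for $|x|\le\frac12$. Its zero-mean primitive is $x^3/3-x/12$. The mean cube of the first function is $1/3780$, and the mean square of the second is $1/7560$.

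Fix $\gamma<\frac12$, and smooth both functions by convolution with a narrow nonnegative kernel. The resulting $\varepsilon$ and its primitive $F$ satisfy $\varepsilon''\le2$ and $\av{\varepsilon^3}>4\gamma\av{F^2}$. Now choose $n=1+t\varepsilon$ and $c=t\gamma$, with $t>0$ small. We may take $j_0=tF+O(t^2)$, and Eqs.~(\ref{sandwich}) and (\ref{inverse}) give
\begin{equation}
\frac{c_0^2}{c_s^2}\le1-t^3\big(\av{\varepsilon^3}-4\gamma\av{F^2}\big)+O(t^4)<1,\qquad
\frac{V_{\max}-\mu}{c}\le\frac1{2\gamma}-1+O(t).
\end{equation}
The last quantity is smaller than $\eta$ when $\gamma$ is close to $\frac12$ and $t$ is small.

\subsection{Velocity at a given peak density}

Let $b=\max n$, and let $y=\sqrt{b^2-b+1}-b+1$. This is the root in $(0,1]$ of $y^2+2(b-1)y-b=0$. As in classical moment problems, we average a function of definite sign:
\begin{equation}
0\le\Big\langle\frac{(b-n)(n-y)^2}{n}\Big\rangle=by^2m^*-\av{n^2}.
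\label{moment}
\end{equation}
The first inequality in Eq.~(\ref{sandwich}) then gives, for every potential and every $c$,
\begin{equation}
\frac{c_s}{c_0}\le\sqrt b\,\Big(\sqrt{b^2-b+1}-b+1\Big).
\label{peakbound}
\end{equation}

Equation~(\ref{moment}) is an equality for a profile of mean one that takes only the values $y$ and $b$. Smooth the steps of such a profile, and then let $L\to0$ at fixed shape. The two sides of Eq.~(\ref{sandwich}) merge, so the bound (\ref{peakbound}) is approached as closely as desired for every $b$ and $c$. It grows as $\sqrt b/2$ for large $b$.

An explicit smooth example with $L=2\pi$ is
\begin{equation}
n=\sum_{l\ge0}r^l\cos lx=\frac{1-r\cos x}{1-2r\cos x+r^2},\qquad 0<r<1,
\end{equation}
with the potential given by Eq.~(\ref{inverse}). Writing $\zeta=\sqrt{1-r^2}$, we have $\av{n^2}=(1+\zeta^2)/(2\zeta^2)$ and $m^*=2-\zeta$. For $\zeta=1/4$, Eq.~(\ref{sandwich}) gives $c_0^2/c_s^2\le7/34+121c$. Sound is then more than twice as fast as in the uniform gas for all $c\le3\times10^{-4}$.

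\subsection{Deep superlattice regime}

We now derive Eq.~(\ref{main}). Its constant involves two maxima of elementary functions. The first is
\begin{equation}
\sigma=\max_{t>0}\frac{(\arctan t)^2}{t}=\frac{\tau^2}{\tan\tau}\approx0.6454,
\label{sigma}
\end{equation}
where $\tau\approx0.9477$ is the positive root of $\sin2\tau=\tau$. The second is
\begin{equation}
J=\max_{0<\theta<\pi/2}J(\theta)\approx0.2695,\qquad
J(\theta)=\frac{\sin\theta\cos\theta\,[\,3\theta\sin\theta+(2+\sin^2\theta)\cos\theta\,]}{4(\theta\sin\theta+\cos\theta)^2},
\label{J}
\end{equation}
which is reached at $\theta\approx0.77$. In terms of these,
\begin{equation}
A=\frac{4\sqrt2}{9}\,(\sigma J)^{1/3}\approx0.351 .
\label{A}
\end{equation}
The velocity $v_*=A\,c_0w^{1/6}$ satisfies
\begin{equation}
v_*^3=\frac{128}{729}\,\sigma\Lambda,\qquad\Lambda=cJ\sqrt{2W}.
\label{vstar}
\end{equation}
We must show that $S/v_*\to1$ as $w\to\infty$.

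\subsubsection{Upper bound for all potentials}

A potential of finite depth cannot make a density peak arbitrarily narrow. The precise statement, proved in the Appendix, is as follows. Let $I$ be a bounded connected component of $\{n>t\}$, with $t>0$. Let $H=\max_In$, $N=\int_In\,dx$ and $K=\sqrt{2W+2cH}$. Then
\begin{equation}
N\ge\frac{H-t}{K},\qquad \int_In^2dx\le\frac{JK\,N^2}{(1-t/H)^2}.
\label{lemma}
\end{equation}

Consider any potential of depth at most $W$. We may assume $c_s\ge v_*$, since otherwise there is nothing to prove. Set $\delta=w^{-1/12}$, and take $w$ large enough that $\delta\le\frac12$.

We regard one period as a circle. Call a component $I_i$ of $\{n>1/\delta\}$ a \emph{peak} if its height $H_i$ exceeds $1/\delta^2$. There are finitely many peaks. The rest of the circle is the \emph{background} $B$. On $B$ we have $n\le1/\delta^2$, and $\av n=1$ implies $|B|\ge(1-\delta)L$.

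Let $h,j$ be the exact solution of Eq.~(\ref{j}). Define $\xi\in[0,1]$ by $\av{h^2}/c=\xi\kappa$, and put $s=c_s\kappa/2$. Equations~(\ref{cs}) and (\ref{kappa}) give $s^2m^*=\kappa/4$ and $\av{j^2/n}=(1-\xi)\kappa/4$. We introduce
\begin{equation}
Q=\Big\langle\frac{s^2+j^2}{n}\Big\rangle=\frac{(2-\xi)\kappa}{4}\le\frac\kappa2,\qquad
D=\frac1L\int_B\frac{n\,dx}{s^2+j^2}.
\end{equation}
By the Cauchy-Schwarz inequality,
\begin{equation}
R\equiv\sqrt{QD}\ge|B|/L\ge1-\delta .
\label{Rlow}
\end{equation}

To bound $R$ from above, substitute $n=nh-j'$ in $D$. Let $\alpha_i$ be the increase of $\arctan(j/s)$ across the peak $I_i$. Since $\arctan(j/s)$ is periodic,
\begin{equation}
R^2=\frac QL\int_B\frac{nh\,dx}{s^2+j^2}+\frac{Q}{sL}\sum_i\alpha_i .
\label{split}
\end{equation}
We estimate three contributions to the right side.

(a) \emph{Background.} On $B$ we have $n/(s^2+j^2)\le1/(\delta s)^2$, and $\av{h^2}\le c\kappa$. By the Cauchy-Schwarz inequality, the first term of Eq.~(\ref{split}) is at most
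\begin{equation}
Q\,\frac{\sqrt{c\kappa D}}{\delta s}=R\,\frac{\sqrt{c\kappa Q}}{\delta s}\le R\,\frac{\sqrt{2c}}{\delta c_s}.
\label{ta}
\end{equation}

(b) \emph{Peaks with $cH_i>\delta W$.} Here $K_i^2\le4cH_i/\delta$, so the first inequality in Eq.~(\ref{lemma}) gives $N_i\ge\delta\sqrt W/(4c)$. Because $\sum_iN_i\le L$, there are at most $4cL/(\delta\sqrt W)$ such peaks. Each has $\alpha_i<\pi$, and $Q/s\le1/c_s$. Their total contribution is at most
\begin{equation}
\frac{4\pi c}{\delta c_s\sqrt W}.
\label{tb}
\end{equation}

(c) \emph{Peaks with $cH_i\le\delta W$.} The second inequality in Eq.~(\ref{lemma}) gives
\begin{equation}
\int_{I_i}n^2dx\le\frac{\Lambda'}{c}N_i^2,\qquad\Lambda'=\Lambda\,\frac{\sqrt{1+\delta}}{(1-\delta)^2}.
\end{equation}
Let $\nu_i=\int_{I_i}nh\,dx$ and $E_i=\int_{I_i}h^2dx$. The Cauchy-Schwarz inequality yields $\nu_i^2\le\Lambda'E_iN_i^2/c$.

By Eq.~(\ref{j}), $j$ changes across the peak by $\Delta_i=\nu_i-N_i$. If $\Delta_i\le0$, then $\alpha_i\le0$. If $\Delta_i>0$, the arithmetic-geometric mean inequality gives $\Delta_iN_i^2\le4\nu_i^3/27$, and so $\Delta_i\le4\Lambda'\nu_iE_i/(27c)$. The increase of the arctangent over an interval of given length is largest when the interval is centered at zero. Using Eq.~(\ref{sigma}), we find
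\begin{equation}
\alpha_i\le2\arctan\frac{\Delta_i}{2s}\le\sqrt{\frac{2\sigma\Delta_i}{s}}\le\sqrt{\frac{8\sigma\Lambda'}{27cs}}\,\sqrt{\nu_iE_i}.
\end{equation}
Since $h>0$, we have $\sum_i\nu_i\le L\av{nh}=L$. Also $\sum_iE_i\le Lc\,\xi\kappa$. Hence $\sum_i\sqrt{\nu_iE_i}\le L\sqrt{c\,\xi\kappa}$, and these peaks contribute at most
\begin{equation}
\frac Qs\sqrt{\frac{8\sigma\Lambda'\xi\kappa}{27s}}
=\sqrt{\frac{4\sigma\Lambda'\,\xi(2-\xi)^2}{27c_s^3}}
\le\frac{(1+\delta)^{1/4}}{1-\delta}\Big(\frac{v_*}{c_s}\Big)^{3/2}.
\label{tc}
\end{equation}
The last step uses $\xi(2-\xi)^2\le32/27$ and Eq.~(\ref{vstar}).

We add Eqs.~(\ref{ta}), (\ref{tb}) and (\ref{tc}), and use $c_s\ge v_*=A\sqrt c\,\delta^{-2}$ in the first two. This gives
\begin{equation}
R^2\le\frac{\sqrt2\,\delta}{A}\,R+\frac{4\pi\delta^7}{A}+\frac{(1+\delta)^{1/4}}{1-\delta}\Big(\frac{v_*}{c_s}\Big)^{3/2}.
\end{equation}
Dividing by $R$ and applying Eq.~(\ref{Rlow}), we obtain $(v_*/c_s)^{3/2}\ge1-O(\delta)$. The implied constant is independent of the potential and its period. Therefore
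\begin{equation}
S(W,c)\le v_*\big[1+O(w^{-1/12})\big].
\label{upper}
\end{equation}

\subsubsection{Superlattices that attain the bound}

Fix $\theta$ at a maximizer in Eq.~(\ref{J}). For large $K$, put $p=K\cos\theta$ and $q=K\sin\theta$. The ground state of a square well of depth $K^2/2$ and half-width $\theta/p$ is
\begin{equation}
\chi(x)=\sqrt H\times
\begin{cases}\cos px,&|x|\le\theta/p,\\ \cos\theta\;e^{-q(|x|-\theta/p)},&|x|>\theta/p .\end{cases}
\label{chi}
\end{equation}
It satisfies $-p^2\chi\le\chi''\le q^2\chi$. By Eq.~(\ref{moments}) below, $\int\chi^4=JK(\int\chi^2)^2$.

Fix a period $L$, and choose $H=O(K)$ so that $\int\chi^2=2L/3$. Let $\psi_b$ be smooth, positive, $L$-periodic and independent of $K$, with $\av{\psi_b^2}=1/3$. We take
\begin{equation}
\psi(x)=Z^{-1}\Big[\psi_b(x)+\sum_{l\in\mathbb Z}\chi\big(x-(l+\tfrac12)L\big)\Big],\qquad c=\frac1{JK},
\end{equation}
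where $Z$ enforces $\av{n}=1$. The overlaps between the terms vanish as $K\to\infty$, so $Z\to1$.

For large $K$, the function $\psi_b$ also satisfies $-p^2\psi_b\le\psi_b''\le q^2\psi_b$. The same then holds for the sum $\psi$. Since $c\max n=O(1)$, the potential (\ref{inverse}) has depth at most $W=K^2/2+C$, with $C$ independent of $K$. As $K\to\infty$ we have $\Lambda\to1$, and $w=W/c$ runs through all large values.

We now apply the upper bound in Eq.~(\ref{sandwich}), with $j_0(0)=0$. We have
\begin{equation}
c\av{n^2}\ge Z^{-4}\,\frac{4L}{9},\qquad \frac1n\le\frac{Z^2}{\psi_b^2},\qquad |j_0|\le L .
\end{equation}
For $|x|<L/2$, the function $j_0$ tends to $j_b(x)=-\int_0^x\psi_b^2\,dx'$. Dominated convergence gives
\begin{equation}
\limsup_{K\to\infty}c_s^{-2}\le\av{\psi_b^{-2}}\Big[\frac9{4L}+4\Big\langle\frac{j_b^2}{\psi_b^2}\Big\rangle\Big].
\label{limsup}
\end{equation}

The right side is continuous under uniform approximation of $\psi_b$. We may therefore evaluate it on the continuous periodic profile
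\begin{equation}
\psi_b^2=\frac{\tau}{3\tan\tau}\,\sec^2\frac{2\tau x}{L},\qquad|x|\le L/2 .
\end{equation}
Using $\sin2\tau=\tau$, we obtain
\begin{equation}
\av{\psi_b^{-2}}=\frac{9\tan\tau}{4\tau},\qquad 4\Big\langle\frac{j_b^2}{\psi_b^2}\Big\rangle=\frac{L^2}{12\tau\tan\tau}.
\end{equation}
Choose $L^3=\frac{27}{2}\tau\tan\tau$. The bracket in Eq.~(\ref{limsup}) is then $27/(8L)$, and the whole right side is
\begin{equation}
\frac{243\tan\tau}{32\,\tau L}=\Big(\frac{729}{128\,\sigma}\Big)^{2/3}.
\end{equation}
By Eq.~(\ref{vstar}), this is $v_*^{-2}$ at $\Lambda=1$. Hence $\liminf_{w\to\infty}S/v_*\ge1$. Combined with Eq.~(\ref{upper}), this proves
\begin{equation}
\lim_{w\to\infty}\frac{S(W,c)}{c_0\,w^{1/6}}=\frac{4\sqrt2}{9}\,(\sigma J)^{1/3},
\end{equation}
which is Eq.~(\ref{main}), the central result of this paper.

The construction also shows the mechanism. Each cell contains one narrow well flanked by two barriers, and elsewhere the potential is close to $\mu$ on the scale of $W$. Two thirds of the atoms sit in the narrow peaks, which drive the compressibility down. The remaining third forms a background that keeps the effective mass near $9\tan\tau/(4\tau)\approx3.3$, however deep the lattice is. In a deep sinusoidal lattice, by contrast, the density between the wells is exponentially small and $m^*$ grows exponentially.

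\section{Possible experimental scenarios and conclusion}
\label{sec:end}

The simplest test uses two harmonics with a controlled relative phase \cite{Ritt}. According to Sec.~\ref{sec:weak}, one should align a minimum of the secondary lattice with the minimum of the primary one and work at weak interaction. Within the range of Eq.~(\ref{third}) the gain over $c_0$ is small. Larger gains call for narrow wells flanked by barriers. Shaped optical potentials combined with measurements of the sound velocity and of the density profile, as in Ref.~\cite{Chauveau}, are suited to this purpose. Equations~(\ref{sandwich}) and (\ref{peakbound}) relate these two measurements without requiring knowledge of $V$. The growth with depth is slow, however: the leading term of Eq.~(\ref{main}) reaches $2c_0$ at $W/gn_0\approx3\times10^4$.

We have shown that the rise of the sound velocity found in Ref.~\cite{Chen} can be pushed beyond the uniform value by any factor, and we have found the exact exponent and prefactor of its optimal growth with depth. We have also obtained a sharp necessary condition for acceleration and a sharp bound in terms of the peak density. Three questions remain open. The critical value of $W/gn_0$ at which acceleration first becomes possible is located here only between $1$ and $459/64$. The largest gain available with exactly two harmonics is not determined. Finally, it is not known how quantum fluctuations limit the growth in Eq.~(\ref{main}).

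\appendix
\section{Shape of a density peak}

We prove Eq.~(\ref{lemma}) by comparing the peak, level by level, with the square-well state (\ref{chi}). Comparisons of this kind are known from the reverse H\"older inequalities of Payne and Rayner and of Chiti \cite{Payne,Chiti}.

Define $p^2=2(\mu-V_{\min})$, which is positive by Eq.~(\ref{mu}), and $q^2=K^2-p^2=2(V_{\min}+W-\mu+cH)$. Wherever $n\le H$, the GPE gives
\begin{equation}
-p^2\psi\le\psi''\le q^2\psi .
\end{equation}
On such a stretch, as long as $\psi$ is monotonic, $\psi'^2+p^2\psi^2$ is nondecreasing in the uphill direction and $\psi'^2-q^2\psi^2$ is nonincreasing.

Take a point of $I$ with $\psi'\ne0$. Going uphill to the first critical point, we stay in $I$ and obtain $\psi'^2\le p^2(H-n)$. Going downhill to the first critical point, where the density is some $n_1<n$, we obtain $\psi'^2\le q^2(n-n_1)$. In particular $q^2>0$, so we may write $p=K\cos\theta$ and $q=K\sin\theta$ with $0<\theta<\pi/2$. Throughout $I$ we then have
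\begin{equation}
|n'|\le2n\,a(n),\qquad a(\ell)=\min\big\{q,\;p\sqrt{H/\ell-1}\,\big\}.
\end{equation}
The density crosses every level $\ell\in(t,H)$ at least twice in $I$. Changing variables from $x$ to $\ell$, we find for every continuous $G\ge0$ that
\begin{equation}
\int_In\,G(n)\,dx\ge\int_t^H\frac{G(\ell)}{a(\ell)}\,d\ell .
\label{levels}
\end{equation}

With $G=1$ and $a\le K$, this gives $N\ge(H-t)/K$, the first claim. It also shows that the excess $X=N-\int_t^Hd\ell/a$ is nonnegative.

For the second claim, define $M_1=\int_0^Hd\ell/a$ and $M_2=\int_0^H\ell\,d\ell/a$. The state (\ref{chi}) satisfies $|\chi'|=\chi\,a(\chi^2)$, so $M_1=\int\chi^2$ and $M_2=\int\chi^4$. Direct integration gives
\begin{equation}
M_1=\frac HK\Big(\frac\theta{\cos\theta}+\frac1{\sin\theta}\Big),\quad
M_2=\frac{H^2}K\Big(\frac{3\theta}{4\cos\theta}+\frac{\sin\theta}4+\frac1{2\sin\theta}\Big),\quad
\frac{M_2}{M_1^2}=KJ(\theta).
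\label{moments}
\end{equation}
Since $1/a$ is nondecreasing in $\ell$, we have $HM_1\le2M_2$ and $\int_t^Hd\ell/a\ge(1-t/H)M_1$. The latter implies
\begin{equation}
N\ge(1-t/H)(M_1+X).
\end{equation}
Finally, Eq.~(\ref{levels}) with $G=H-\ell$ gives $\int_In^2dx\le M_2+HX$. Therefore
\begin{equation}
\int_In^2dx\le M_2\Big(1+\frac{2X}{M_1}\Big)\le\frac{M_2}{M_1^2}(M_1+X)^2\le\frac{JK\,N^2}{(1-t/H)^2},
\end{equation}
which is the second claim.

\end{document}
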